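\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{convention}{Convention}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
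\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title[Trapping and band directions in Eaton lenses]{Trapping and the law of the band direction in periodic Eaton lenses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every periodic array of Eaton lenses, with any number of lenses of any radii in a period cell, confines light to bands, except in a set of directions of Hausdorff dimension smaller than one.
We also find the distribution of the direction of the bands.
If the direction $\theta$ of the light is uniformly distributed, then so is the direction $\psi$ of the bands, and $\tan(\psi-\theta)$ has exactly the Cauchy law of scale $\rho/(1-\rho)$, where $\rho$ is the fraction of the plane covered by lenses.
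Both results come from showing that the band direction is the boundary value of an explicit inner function.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Setting and statement of the results}
An Eaton lens~\cite{Eaton} is a disc that sends every light ray back the way it came.
The entry and exit points of a ray are the two ends of a chord perpendicular to the ray.
By convention, a ray aimed at the centre retraces its path and a tangent ray goes straight on.

A \emph{periodic array} $\cA$ with $k\geq1$ lenses per cell consists of a lattice $\Lambda\subset\CC$, centres $c_1,\dots,c_k$ and radii $R_1,\dots,R_k>0$ such that the closed discs of centre $c_j+\lambda$ and radius $R_j$, for $\lambda\in\Lambda$, are pairwise disjoint.
We scale the plane so that $\Lambda$ has covolume one.
The \emph{density} of the array is then
\[
	\rho=\pi(R_1^2+\dots+R_k^2)\in(0,1).
\]
Outside the lenses a ray keeps a fixed direction $\theta\in\RR/\pi\ZZ$.
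We call $\theta$ \emph{trapped}, with \emph{band direction} $\psi\in\RR/\pi\ZZ$ and \emph{width} $W$, if each ray in direction $\theta$ lies in some band of width $W$ parallel to $e^{i\psi}$.
Apart from countably many $\theta$, the band direction $\psi=\psi(\theta)$ is unique if it exists (Lemma~\ref{thm:unbounded}).

Trapping was discovered by K.~Fr\k{a}czek and M.~Schmoll~\cite{FS14}, for one lens per cell and a random lattice.
Their result has since been extended in two ways.

\begin{thm}[\cite{FSU}, \cite{FS18}]\label{thm:known}
If $k=1$, almost every direction is trapped in every array.
For any $k$, any lattice and any centres, the same holds for almost every admissible choice of $(R_1,\dots,R_k)$.
\end{thm}

There are exceptions to trapping.
For $k=1$ and each radius below $1/2$, M.~Artigiani~\cite{Artigiani} constructed a set of lattices of Hausdorff dimension greater than $3/2$ for which the vertical flow is ergodic.
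With several lenses there are even curves of arrays $\theta\mapsto\cA_\theta$ such that the flow in $\cA_\theta$ in direction $\theta$ is ergodic for almost every $\theta$, see~\cite{FS18}.
This leaves two questions.
How large can the set of untrapped directions of a single array be?
And when light is trapped, in which direction does it travel?
Our two main results address them.

\begin{thm}\label{thm:trapping}
For each $k$ there are $\delta_k<1$ and $\gamma_k>0$ with the following property.
In \emph{every} periodic array with $k$ lenses per cell, the directions that are not trapped form a set of Hausdorff dimension at most $\delta_k$.
Those that are not trapped with width $W$ have measure $O(W^{-\gamma_k})$.
\end{thm}

In particular the same dimension bound holds for the directions that are ergodic or have a dense ray.

\begin{thm}\label{thm:law}
Consider any periodic array of density $\rho$, and let $\theta$ be uniformly distributed in $\RR/\pi\ZZ$.
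Then $\psi(\theta)$ is uniformly distributed, and $\tan(\psi(\theta)-\theta)$ has the centred Cauchy distribution of scale $\rho/(1-\rho)$.
Thus, for $0\leq\alpha<\pi/2$, the angle between the light and the bands is at most $\alpha$ with probability
\[
	\frac{2}{\pi}\arctan\Bigl(\frac{1-\rho}{\rho}\tan\alpha\Bigr),
	\qquad\text{and}\qquad
	\frac1\pi\int_0^\pi\sin^2\bigl(\psi(\theta)-\theta\bigr)\,d\theta=\rho.
\]
\end{thm}

These formulas are exact.
The lattice and the number, positions and sizes of the lenses enter them only through $\rho$.

The proofs start by replacing the path of a ray inside a lens with the chord from its entry point to its exit point.
Rays then follow a line field that has direction $\theta$ outside the lenses and $\theta+\pi/2$ inside.
We let $\theta$ become complex.
Put $\sigma=1$ inside the lenses and $\sigma=-1$ outside.
For $u$ in the unit disc $\DD$ there are a unique number $F(u)\in\DD$ and a unique quasiconformal map $f_u\colon\CC\to\CC$ such that
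\begin{equation}\label{eq:beltrami}
	\bar\partial f_u=u\sigma\,\partial f_u,\qquad f_u(0)=0,\qquad
	f_u(v)-\bigl(v-F(u)\bar v\bigr)\ \text{is $\Lambda$-periodic.}
\end{equation}
The function $F$ is holomorphic, with $F(0)=0$ and $F'(0)=1-2\rho$.
Its Taylor series is written out in~\eqref{eq:series}.
Theorem~\ref{thm:law} follows quickly from the next statement, which gives a formula for the band direction.

\begin{thm}\label{thm:inner}
For every periodic array and every $\theta$ outside a set of Hausdorff dimension at most $\delta_k$, the function $F$ has a radial limit $e^{2i\psi}$ of modulus one at $e^{2i\theta}$, and $\theta$ is trapped with band direction $\psi$.
In particular $F$ is an inner function.
\end{thm}

\subsection{Outline of the paper}
Section~\ref{sec:background} collects the facts we use about quasiconformal maps and flat surfaces.
In section~\ref{sec:criterion} we show that $\theta$ is trapped if $F$ tends to the unit circle fast enough along the corresponding radius.
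In section~\ref{sec:family} we identify $F(e^{2iz})$ with the conformal structure of a half-translation torus $X(z)$ whose periods are trigonometric polynomials in $z$.
The function $F$ can only stall when $X(z)$ degenerates or comes close to a certain invariant locus $\cZ$.
Section~\ref{sec:drift} shows that, on average, $X(z)$ is pushed away from both, and section~\ref{sec:escape} turns this into a large deviation estimate.
Theorems~\ref{thm:trapping}, \ref{thm:law} and~\ref{thm:inner} are proved in section~\ref{sec:back}.

\subsection{Relation with other results in the literature}
Earlier proofs of trapping combine the bounded deviation phenomenon of A.~Zorich with an Oseledets theorem for the Kontsevich--Zorich cocycle.
For a fixed flat surface such a theorem holds in almost every direction by J.~Chaika and A.~Eskin~\cite{CE}, and dimension bounds for exceptional directions are in~\cite{Six}.
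The flat model of a lens turns with the light, so a fixed array gives a curve that is not contained in one $\GL^+(2,\RR)$-orbit.
K.~Fr\k{a}czek, R.~Shi and C.~Ulcigrai~\cite{FSU} treated this curve for $k=1$, where it lives in the homogeneous space of affine lattices.
Recurrence along curves in strata is studied in~\cite{MW14,Fraczek}.
For $k\geq2$ there is the further difficulty that the relevant Lyapunov exponent can vanish on invariant loci; this is the source of the ergodic curves of~\cite{FS18}.
We do not classify these loci.
We use only their linearity, due to A.~Eskin, M.~Mirzakhani and A.~Mohammadi~\cite{EM,EMM}, and we avoid them with a height function in the tradition of~\cite{EMMozes,EMM,FSU}.
The argument relies on compactness and gives no numerical value for $\delta_k$.

As far as we know, Theorem~\ref{thm:law} and the formula for $\psi$ in Theorem~\ref{thm:inner} are new even for $k=1$.
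The function $F$ is a relative of Arnold's complex rotation number~\cite{BG} and of the analytic representation of the effective conductivity of a two-phase composite~\cite{GP}.
The use of the Laplacian of $\log(1-\abs{F}^2)$ to measure growth is the rank one case of the Kontsevich--Forni formula~\cite{Forni}.
We discretise it in the manner of N.~Makarov's dyadic martingales~\cite{Makarov}; Green's formula is applied to the same function on Carleson boxes in~\cite{IN}.
Explicit invariant functions, comparable to the one in Proposition~\ref{thm:criterion}, were constructed for the wind-tree model by Y.~Tumarkin~\cite{Tumarkin}.

\section{Background}\label{sec:background}

\subsection{Periodic quasiconformal maps}
Our reference is~\cite{AIM}.
The first equation of~\eqref{eq:beltrami} has a quasiconformal solution, unique up to post-composition with a complex affine map.
Since $\sigma$ is periodic, the solution conjugates translations by $\Lambda$ to translations.
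So it is the sum of a periodic map and an orientation preserving real-linear map, and there is exactly one way to normalise it as in~\eqref{eq:beltrami}.
We write $T_uv=v-F(u)\bar v$.

Let $\langle\cdot\rangle$ be the mean over $\CC/\Lambda$.
Let $\cB$ be the Beurling transform of $\CC/\Lambda$, that is, the Fourier multiplier which kills constants and sends $\bar\partial g$ to $\partial g$ for periodic $g$.
It has norm one on $L^2$.
We have $\partial f_u=1+\cB\bar\partial f_u$ and $F(u)=-\langle\bar\partial f_u\rangle$.
Solving~\eqref{eq:beltrami} by a Neumann series gives
\begin{equation}\label{eq:series}
	F(u)=-\sum_{n\geq1}\bigl\langle(\sigma\cB)^{n-1}\sigma\bigr\rangle\,u^n=(1-2\rho)u+O(u^2).
\end{equation}

\begin{lemma}\label{thm:qc}
Let $\phi\colon\CC\to\CC$ be quasiconformal and fix each point of a lattice $\Lambda'$.
If $\CC/\Lambda'$ has diameter $D$, then $\abs{\phi(w)-w}\leq CD$ for all $w$, where $C$ depends only on the dilatation of $\phi$.
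\end{lemma}

\begin{proof}
Choose $\lambda,\lambda'\in\Lambda'$ with $\abs{w-\lambda}\leq D\leq\abs{\lambda'-\lambda}\leq3D$.
Quasiconformal maps of the plane are quasisymmetric, so $\abs{\phi(w)-\lambda}\leq C\abs{\lambda'-\lambda}$.
\end{proof}

\subsection{Half-translation surfaces}
Let $\cQ$ be the stratum of quadratic differentials on tori with $k$ double zeros and $2k$ simple poles, of any area.
Such a differential has a square root $\omega$ on its orientation double cover.
Let $\cT$ be the space of these pairs (cover, $\omega$), together with a marking that respects the covering involution and the singular points.
Poles and their preimages count as singular points.
Let $V$ be the anti-invariant part of the real first cohomology of the cover, relative to the singular points.
The class of $\omega$ defines a local homeomorphism $\cT\to V_\CC=V\otimes\CC$, the \emph{period map}.
We write $\Re x+i\Im x$ for the periods of $x\in\cT$.

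The length of a saddle connection $\gamma$ of $x$ is $\abs{x(\gamma)}$, and the least such length is $\sys x$.
The surfaces of area one with $\sys\geq\epsilon$ form a compact subset of $\cQ$.
On $V_\CC$ we use the norm
\[
	\norm{v}_x=\sup_\gamma\frac{\abs{v(\gamma)}}{\abs{x(\gamma)}},
\]
where $\gamma$ runs over the saddle connections of $x$.
It defines a complete Finsler metric on $\cT$, invariant under scaling and changes of marking.
The functions $\log\sys x$ and $\log\norm{v}_x$, for fixed $v\neq0$, are $1$-Lipschitz; see~\cite[\S2.2.2]{AGY} and~\cite[Proposition~5.5]{AG}.
It follows that if $\norm{v}_x<1$, the straight segment with velocity $v$ starting at the periods of $x$ lifts to $\cT$ for unit time, with length at most $-\log(1-\norm{v}_x)$.
We denote its endpoint by $x+v$.
It depends continuously on $(x,v)$.

For $\zeta$ in the upper half-plane $\HH$, let $x_\zeta$ be the image of $x$ under the real-linear map that fixes $1$ and sends $i$ to $\zeta$.
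Its periods are $\Re x+\zeta\Im x$.
Up to complex scalars these surfaces make up the $\GL^+(2,\RR)$-orbit of $x$, and $t\mapsto x_{t+i}$ is the horocycle through $x$.
We need three results on this action.

\begin{thm}[Kerckhoff--Masur--Smillie~\cite{KMS}]\label{thm:KMS}
For every $x$ and almost every $t\in\RR$, the foliation of the double cover defined by $\Re\omega+t\Im\omega$ is minimal and uniquely ergodic.
\end{thm}

\begin{thm}[Minsky--Weiss~{\cite[Theorem~6.3]{MW02}}]\label{thm:MW}
There are $C,\alpha,\epsilon_0>0$, depending only on $k$, as follows.
Let $x$ have area one, let $J$ be a bounded interval and let $0<\epsilon_1\leq\epsilon_0$.
Suppose that each saddle connection has length at least $\epsilon_1$ on $x_{t+i}$ for some $t\in J$.
Then, for all $\epsilon>0$,
\[
	\abs{\{t\in J:\sys x_{t+i}<\epsilon\}}\leq C(\epsilon/\epsilon_1)^\alpha\abs{J}.
\]
\end{thm}

\begin{thm}[Eskin--Mirzakhani--Mohammadi~{\cite[Theorem~2.2]{EMM}}]\label{thm:EMM}
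A closed $\GL^+(2,\RR)$-invariant subset of a stratum is a finite union of affine invariant submanifolds.
In particular, in period coordinates it is locally a finite union of subspaces $L_\CC$ with $L$ real.
\end{thm}

As usual, the last theorem applies to $\cQ$ by way of the orientation cover.

Identify the Teichm\"uller space of the unpunctured torus $\CC/\Lambda$ with $\DD$, by letting $\tau\in\DD$ correspond to the marked lattice $\lambda\mapsto\lambda-\tau\bar\lambda$.
The conformal structure underlying $x\in\cT$ then defines a continuous map $\tau\colon\cT\to\DD$.
It is invariant under complex scalars, and a change of marking composes it with an automorphism of $\DD$.
Put
\[
	\cZ=\{x\in\cT:\tau(x_\zeta)\text{ does not depend on }\zeta\}.
\]
This set need not be empty: for $k=2$ it contains the quotient of the Eierlegende Wollmilchsau used in~\cite{FS18}.
It is closed and invariant under $\GL^+(2,\RR)$ and changes of marking.
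By Theorem~\ref{thm:EMM}, each $x\in\cZ$ has a period chart in which $\cZ$ is a finite union of subspaces $L_\CC$, $L\subset V$, all passing through $x$ and none contained in another.
We call these $L$ the \emph{sheets} through $x$.
They contain $\Re x$ and $\Im x$, and they include the sheets through all nearby points of $\cZ$.

\begin{lemma}\label{thm:identity}
Let $Y$ be a continuous map from a connected real-analytic manifold to $\cT$, with real-analytic periods.
If $Y^{-1}(\cZ)$ has an interior point, then $Y$ takes all its values in $\cZ$, and locally its periods lie in a single $L_\CC$, where $L$ is a sheet.
\end{lemma}

\begin{proof}
Take a point in the closure of the interior of $Y^{-1}(\cZ)$, and a connected neighbourhood that $Y$ maps into a chart as above.
On some nonempty open subset the periods lie in one $L_\CC$.
By analyticity they do so on the whole neighbourhood.
So the interior of $Y^{-1}(\cZ)$ is closed.
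\end{proof}

\section{Trapping Criterion}\label{sec:criterion}
Fix $\theta$.
For $n\geq0$ put $y_n=2^{-n}$ and $u_n=e^{2i(\theta+iy_n)}$, and abbreviate $F(u_n)$, $f_{u_n}$, $T_{u_n}$ to $F_n$, $f_n$, $T_n$.
Let $D_n$ be the diameter of the torus $\CC/T_n\Lambda$, whose area is $1-\abs{F_n}^2$.

\begin{prop}[Trapping Criterion]\label{thm:criterion}
Let $\psi\in\RR$ and put
\[
	\Gamma_n=1+\frac{\abs{e^{2i\psi}-F_n}}{1-\abs{F_n}}.
\]
Suppose that $\sum\Gamma_nD_n<\infty$ and $\Gamma_n^2y_n\to0$.
Then there is a continuous function $H\colon\CC\to\RR$, constant on the part of each ray outside the lenses, such that $H(v)-\Im(e^{-i\psi}v)$ is periodic.
The direction $\theta$ is trapped with band direction $\psi$ and width $C(1+\sum\Gamma_nD_n)$, where $C$ depends only on the array.
\end{prop}

\begin{proof}
Add the term $u_{-1}=0$, for which $f_{-1}$ and $T_{-1}$ are the identity.
The maps $g_n=T_n^{-1}f_n$ commute with translations by $\Lambda$ and fix $\Lambda$ pointwise.
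Put $H_n=\Im(e^{-i\psi}g_n)$.
Since $\abs{T_nv}\geq(1-\abs{F_n})\abs{v}$, we have
\begin{equation}\label{eq:functional}
	2\abs{\Im(e^{-i\psi}v)}=\abs{v-e^{2i\psi}\bar v}\leq\Gamma_n\abs{T_nv}.
\end{equation}

The hyperbolic distance from $u_n$ to $u_{n+1}$ is bounded.
By the Schwarz--Pick lemma so is the distance from $F_n$ to $F_{n+1}$.
Hence $(T_nT_{n+1}^{-1})\circ(f_{n+1}\circ f_n^{-1})$ has dilatation bounded by an absolute constant.
It fixes $T_n\Lambda$ pointwise.
Lemma~\ref{thm:qc}, applied at $w=f_n(v)$, gives
\[
	\abs{T_n(g_{n+1}(v)-g_n(v))}\leq CD_n.
\]
By~\eqref{eq:functional}, $\abs{H_{n+1}-H_n}\leq C\Gamma_nD_n$.
So $H_n$ converges uniformly to a continuous function $H$, and $H(v)-\Im(e^{-i\psi}v)$ is periodic and bounded by $C(1+\sum\Gamma_nD_n)$.

Let $\xi=e^{i\theta}$ outside the lenses and $\xi=ie^{i\theta}$ inside.
In both regions $u_n\sigma\bar\xi=-\abs{u_n}\xi$.
The derivative of $f_n$ along $\xi$ is therefore
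\[
	\partial_\xi f_n=\xi\,\partial f_n+\bar\xi\,\bar\partial f_n=(1-\abs{u_n})\,\xi\,\partial f_n.
\]
The Jacobian $(1-\abs{u_n}^2)\abs{\partial f_n}^2$ has mean $1-\abs{F_n}^2\leq1$.
Using~\eqref{eq:functional} again,
\[
	\langle\abs{\partial_\xi H_n}^2\rangle\leq\Gamma_n^2\,\frac{1-\abs{u_n}}{1+\abs{u_n}}=\Gamma_n^2\tanh y_n\longrightarrow0.
\]
Thus $\partial_\xi H=0$ as a distribution, both inside and outside the lenses.
As $H$ is continuous, it is constant on every straight piece of a ray and on every chord joining an entry point to an exit point.
So $\Im(e^{-i\psi}v)$ varies along a ray by at most $2\sup\abs{H(v)-\Im(e^{-i\psi}v)}+4\max R_j$.
\end{proof}

\section{Construction of a Holomorphic Family of Flat Tori}\label{sec:family}
For $r\in\CC$ with $0<\abs{r}\leq1$, cut $\CC/\Lambda$ along the segments $[c_j-R_jr,c_j+R_jr]$ and fold each side of each cut in two at its midpoint.
This is the \emph{slit-fold} construction of~\cite{FS18}.
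Each cut produces two simple poles and a double zero, so we obtain a surface $S(r)\in\cQ$.
Outside the lenses, the rays in direction $\theta$ are the lifts to the plane of the leaves of $S(-ie^{i\theta})$ in direction $\theta$.

We write $r=-ite^{i\theta}$ and mark $S(r)$ continuously in $(t,\theta)\in(0,1]\times\RR$.
The singular points sit at $c_j$ and $c_j\pm R_jr$.
So the periods of $S(r)$ are $\ba+r\bb$, where $\ba\in V_\CC$ and $\bb\in V$ do not depend on $r$.

For $z=\theta+iy\in\HH$ consider the real-linear maps
\[
	A_zv=\tfrac i2\bigl(e^{-iz}v-e^{iz}\bar v\bigr)=\Re v\,\sin z-\Im v\,\cos z,
	\qquad
	B_zv=-\tfrac12\bigl(e^{-iz}v+e^{iz}\bar v\bigr).
\]
Their Beltrami coefficients are $-e^{2iz}$ and $e^{2iz}$.
For real $\vartheta$,
\begin{equation}\label{eq:AB}
	A_z(-ie^{i\vartheta})=\cos(z-\vartheta),\qquad
	A_z(e^{i\vartheta})=B_z(-ie^{i\vartheta})=\sin(z-\vartheta).
\end{equation}
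In particular $A_z$ sends the orthonormal basis $(-ie^{i\theta},e^{i\theta})$ to $(\cosh y,i\sinh y)$.
Define
\[
	X(z)=A_z\cdot S(r(z)),\qquad r(z)=\frac{-ie^{i\theta}}{\cosh y}.
\]
This surface has area $\cosh y\sinh y$.
The factor $1/\cosh y$ is chosen so that $A_zr(z)=1$.
The periods of $X(z)$ are then
\[
	P(z)=\Re\ba\,\sin z-\Im\ba\,\cos z+\bb,
\]
which is holomorphic in $z$.

\begin{lemma}\label{thm:modulus}
For all $z\in\HH$ we have $\tau(X(z))=F(e^{2iz})$.
\end{lemma}

\begin{proof}
Consider a lens $O$ of radius $R$, and take its centre as origin.
By~\eqref{eq:AB}, the maps $w\mapsto R\cos w$ and $w\mapsto R\sin w$ send the cylinder $\{0<\Im w<y\}/2\pi\ZZ$ conformally onto the interiors of the ellipses $A_zO$ and $B_zO$, with $[-R,R]$ removed.
In the first ellipse, folding the slit identifies the real points $w$ and $\pi-w$.
These are exactly the real points that the sine identifies.
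So $R\sin w\mapsto R\cos w$ extends to a homeomorphism from $B_zO$ onto the folded ellipse.
It is conformal off a segment, hence conformal.

Compose this map with $B_z$ inside each lens, and use $A_z$ outside.
By~\eqref{eq:AB} the definitions agree on the boundary circles.
We obtain a quasiconformal map $\CC/\Lambda\to X(z)$, compatible with the marking of the torus, with Beltrami coefficient $e^{2iz}\sigma$.
The claim follows from~\eqref{eq:beltrami}.
\end{proof}

\begin{lemma}\label{thm:notinZ}
The set $X^{-1}(\cZ)$ has empty interior.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{thm:identity}, $P$ takes values in $L_\CC$ near some $z_0$, for a sheet $L$ through $X(z_0)$.
Then $\Re\ba,\Im\ba,\bb\in L$.
So all the surfaces $A\cdot S(r)$, with $A\in\GL^+(2,\RR)$ and $0<\abs{r}<1$, have periods in $L_\CC$.
They lie in $\cZ$ for $(A,r)$ near $(A_{z_0},r(z_0))$, and hence for all $(A,r)$ by Lemma~\ref{thm:identity}.
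Thus $\tau(A\cdot S(r))$ does not depend on $A$.

Let $F^{t}$ be the function associated with the array of radii $tR_j$, for $0<t\leq1$.
Lemma~\ref{thm:modulus} for these arrays gives
\[
	F^{t\cosh1}(e^{-2})=\tau(S(-it))=F^{t\cosh2}(e^{-4})
\]
for small $t$.
But $(F^t)'(0)=1-2t^2\rho\to1$ as $t\to0$, so $F^t$ tends to the identity by Schwarz's lemma.
We would get $e^{-2}=e^{-4}$.
\end{proof}

By Lemma~\ref{thm:identity}, a sheet equal to $V$ can only occur in a component of $\cT$ contained in $\cZ$.
No family $X$ meets such a component, so we discard these components if there are any.
From now on all sheets are proper subspaces.

\subsection{Comparison with Teichm\"uller discs}
For a dyadic interval $I\subset\RR$ with midpoint $\theta_I$ and length $y=\abs{I}\leq1$, put
\[
	z_I=\theta_I+iy,\qquad
	X_I(\zeta)=\frac{X(\theta_I+y\zeta)}{\sqrt{\cosh y\sinh y}},\qquad
	X_I=X_I(i).
\]
The surface $X_I$ has area one.
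Let $C_\cA\geq1$ bound $\norm{\bb}_{S(r)}$ on the compact annulus $1/2\leq\abs{r}\leq1$.

\begin{lemma}\label{thm:comparison}
For each compact $\Omega\subset\HH$ there is $C$, independent of the array, such that $\dist(X_I(\zeta),(X_I)_\zeta)\leq C\,C_\cA\abs{I}$ whenever $\zeta\in\Omega$ and $\abs{I}\leq1/C$.
\end{lemma}

\begin{proof}
Let $z=\theta_I+y\zeta$.
Let $r$ move along the segment from $r(z_I)$ to $r(z)$, which lies in the annulus.
Then $A_z\cdot S(r)$ moves from $A_zA_{z_I}^{-1}\cdot X(z_I)$ to $X(z)$.
By~\eqref{eq:AB} its velocity is
\[
	\Bigl(1-\frac{\cos y\zeta}{\cosh y}\Bigr)\bb=O(y^2)\,\bb.
\]
Since $\abs{A_zv}\geq y\Im\zeta\,\abs{v}$ for all $v$, this path has length $O(C_\cA y)$.
Moreover $A_zA_{z_I}^{-1}$ sends $1$ to $\cos y\zeta/\cosh y=1+O(y^2)$ and $i$ to $\sin y\zeta/\sinh y=\zeta+O(y^2)$.
So the starting point of the path is within $O(y^2)$ of $X(z_I)_\zeta$.
\end{proof}

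\begin{convention}
A statement holds \emph{for small $I$} if it holds whenever $C_\cA\abs{I}$ is below a threshold that depends only on $k$ and on the parameters of the statement.
We write $I_n\rightsquigarrow x$ if $I_n$ are dyadic intervals, attached to possibly different arrays $\cA_n$ with $k$ lenses per cell, such that $C_{\cA_n}\abs{I_n}\to0$ and, after changes of marking, $X_{I_n}\to x$ in $\cT$.
We then use the new markings throughout.
By Lemma~\ref{thm:comparison}, $X_{I_n}(\zeta)\to x_\zeta$ locally uniformly in $\zeta$.
\end{convention}

\section{Three functions on dyadic intervals}\label{sec:drift}
For a function $\phi$ of dyadic intervals, let $\EE_N\phi(I)$ be its average over the $2^N$ dyadic subintervals of $I$ of length $2^{-N}\abs{I}$.
If $J$ is one of them, then $z_J=\theta_I+\abs{I}\zeta_J$, where $\zeta_J=t_J+i2^{-N}$ and the $t_J$ are evenly spaced in $[-\frac12,\frac12]$.
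In this section the constants $C$, $C_0$, $C_1$ depend only on $k$.

\subsection{Short saddle connections}
Put $s(x)=\log^+(1/\sys x)$ and $s(I)=s(X_I)$.
By Lemma~\ref{thm:comparison}, $\abs{s(J)-s(I)}\leq C$ when $J$ is a half of a small $I$.

\begin{lemma}\label{thm:cusp}
There is $C_1$ such that, for each $N$ and for small $I$,
\[
	\EE_Ns(I)\leq C_1+\bigl(s(I)-\tfrac N2\log2\bigr)^+.
\]
\end{lemma}

\begin{proof}
Let $x=X_I$.
The surfaces $x(t)=2^{N/2}x_{t+i2^{-N}}$, for $\abs{t}\leq\frac12$, have area one and form a horocycle arc, traversed at constant speed.
Every saddle connection has length at least $2^{N/2}\sys(x)/2$ at one end of the arc.
Apply Theorem~\ref{thm:MW} with $\epsilon_1=\min\{\epsilon_0,2^{N/2}\sys(x)/2\}$ and integrate over $\epsilon$.
This gives
\[
	\int_{-1/2}^{1/2}s(x(t))\,dt\leq C+\bigl(s(I)-\tfrac N2\log2\bigr)^+.
\]
By Lemma~\ref{thm:comparison}, $\abs{s(J)-s(x(t))}\leq C$ when $\abs{t-t_J}\leq2^{-N-1}$ and $I$ is small.
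\end{proof}

\subsection{The distance to $\cZ$}
The error in Lemma~\ref{thm:comparison} may be much larger than the distance from $X_I$ to $\cZ$, so that lemma cannot by itself show that $X$ moves away from $\cZ$.
Instead we compare $X$ with families of the same trigonometric form that lie inside $\cZ$.

Let $\cP$ be the space of functions $p(z)=p_0+p_1\cos z+p_2\sin z$ with $p_j\in V$.
It contains $P$.
Let
\[
	Q_I=\{\theta_I+\abs{I}\zeta:\abs{\Re\zeta}<1,\ \tfrac14<\Im\zeta<2\},
	\qquad
	\norm{p}_I=\sup_{z\in Q_I}\norm{p(z)}_{X(z)}.
\]
For a subspace $L\subset V$ and $v\in V$, put
\[
	\norm{v}_{x,L}=\min_{l\in L}\norm{v+l}_x,
	\qquad
	\abs{p}_{I,L}=\max_{j=0,1,2}\abs{I}^j\norm{p^{(j)}(\theta_I)}_{X(z_I),L}.
\]
With $y=\abs{I}$ we have the exact expansion
\begin{equation}\label{eq:taylor}
	p(\theta_I+y\zeta)=p(\theta_I)+yp'(\theta_I)\,\frac{\sin y\zeta}{y}+y^2p''(\theta_I)\,\frac{1-\cos y\zeta}{y^2}.
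\end{equation}
The three scalar functions here tend to $1$, $\zeta$, $\zeta^2/2$ as $y\to0$.
So the three coefficients are bounded linear combinations of the values at three fixed points $\zeta$.
By Lemma~\ref{thm:comparison} the norms $\norm{\cdot}_{X(z)}$, $z\in Q_I$, are uniformly comparable.
Hence, for small $I$ and for $J$ a half of $I$,
\begin{equation}\label{eq:norms}
	C^{-1}\abs{p}_{I,0}\leq\norm{p}_I\leq C\abs{p}_{I,0},
	\qquad
	C_0^{-1}\norm{p}_I\leq\norm{p}_J\leq C_0\norm{p}_I.
\end{equation}

\begin{definition}
A \emph{correction} on $I$ is an element $p\in\cP$ such that $\norm{p}_I\leq\frac12$ and $X(z)+p(z)\in\cZ$ for all $z\in Q_I$.
We let $d(I)$ be the infimum of $\norm{p}_I$ over all corrections, and $d(I)=\frac12$ if there are none.
\end{definition}

Since $\cZ$ is closed, Lemma~\ref{thm:notinZ} shows that $d(I)>0$.
By Lemma~\ref{thm:identity} it is enough to check $X(z)+p(z)\in\cZ$ on a nonempty open subset of $Q_I$.
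If $J$ is a half of $I$, then $Q_I$ and $Q_J$ overlap.
So a correction on one of $I$, $J$ with norm at most $1/(2C_0)$ is a correction on the other.
For small $I$ this gives
\begin{equation}\label{eq:dlipschitz}
	C_0^{-1}d(I)\leq d(J)\leq C_0\,d(I).
\end{equation}
No lower bound on $\sys X_I$ is needed here.

\begin{lemma}\label{thm:near}
If $I_n\rightsquigarrow x\in\cZ$ and $L$ is a sheet through $x$, then $\abs{P}_{I_n,L}\to0$, and $d(I_n)\leq C\abs{P}_{I_n,L}$ for large $n$.
\end{lemma}

\begin{proof}
The periods of $X_{I_n}(\zeta)$ converge to $\Re x+\zeta\Im x$.
So, after the rescaling that defines $X_{I_n}$, the three coefficients of $P$ in~\eqref{eq:taylor} converge to $\Re x$, $\Im x$ and $0$.
These lie in $L$, which proves the first claim.

Choosing the three coefficients separately, we find $p\in\cP$ such that $P+p$ has coefficients in $L$ and $\abs{p}_{I_n,0}=\abs{P}_{I_n,L}$.
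For $\zeta$ near $i$ and $n$ large, the rescaled surface $X+p$ lies in the chart around $x$ and has periods in $L_\CC$.
It is therefore in $\cZ$, and $p$ is a correction.
Now use~\eqref{eq:norms}.
\end{proof}

For $x\in\cZ$ we measure the expansion transverse to $\cZ$ by
\[
	m(x,\zeta)=\min_L\ \min_{v\in V\setminus L}\frac{\norm{v}_{x_\zeta,L}}{\norm{v}_{x,L}},
\]
where $L$ runs over the sheets through $x$.

\begin{lemma}\label{thm:expansion}
As $y\to0$, the integral $\int_{-1/2}^{1/2}\log m(x,t+iy)\,dt$ tends to $+\infty$, uniformly for $x$ in a compact subset of $\cZ$.
\end{lemma}

\begin{proof}
The length of a saddle connection on $x_{t+iy}$ is nondecreasing in $y$.
For $\abs{t}\leq\frac12$ and $y\leq1$ it is at most twice the length on $x$.
So $m(x,t+iy)\geq\frac12$, and $m$ does not decrease as $y$ decreases.
Also $m$ is lower semicontinuous in $x\in\cZ$, and hence so is the integral.
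By Dini's argument and monotone convergence, it suffices to prove that $m(x,t+iy)\to\infty$ for fixed $x$ and each $t$ as in Theorem~\ref{thm:KMS}.

Suppose not.
Then there are a sheet $L$, numbers $y_j\to0$ and $v_j\in V$ with $\norm{v_j}_{x,L}=1$ and $\norm{v_j}_{x_{t+iy_j}}\leq B$ for some $B$.
As $\norm{v_j}_x\leq2B$, a subsequence converges to some $v\notin L$.
Writing $\omega_t=\Re\omega+t\Im\omega$, we get
\[
	\abs{v(\gamma)}\leq B\abs{\omega_t(\gamma)}\qquad\text{for every saddle connection }\gamma.
\]

On the universal cover of the orientation cover, consider the pseudo-distance given by the infimum of $\int\abs{\omega_t}$ over paths.
The flat geodesic between two singular points is a chain of saddle connections and attains this infimum~\cite[\S24]{Strebel}.
So a primitive $G$ of $v$, defined on the singular points, is $B$-Lipschitz for the pseudo-distance.
By minimality the singular points are dense for the pseudo-distance.
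Hence $G$ has a unique Lipschitz extension, and by uniqueness $dG$ is invariant under deck transformations.
The extension is locally a Lipschitz function of a primitive of $\omega_t$.
Thus $dG=\phi\,\omega_t$, where $\phi$ is a bounded function on the compact surface that is invariant along the foliation.
By ergodicity $\phi$ is constant.
So $v$ is a multiple of $\Re x+t\Im x\in L$, a contradiction.
\end{proof}

\begin{lemma}\label{thm:repulsion}
Let $K\subset\cQ$ be compact and $B>0$.
For each sufficiently large $N$ there is $\eta>0$ such that, for small $I$ with $X_I\in K$ and $d(I)<\eta$,
\[
	\EE_N(\log d)(I)\geq\log d(I)+B.
\]
\end{lemma}

\begin{proof}
Choose a compact set $\widetilde K\subset\cT$ projecting onto $K$, and let $\nu$ bound the number of sheets through a point of $\widetilde K\cap\cZ$.
Suppose that the conclusion fails for some $N$.
Then there are counterexamples $I=I_n\rightsquigarrow x\in\widetilde K$ with $d(I_n)\to0$, and so $x\in\cZ$.
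In what follows $n$ is large in terms of $N$, and the constants $C$ do not depend on $N$.
Let $J\subset I$ be a dyadic interval of length $2^{-N}\abs{I}$.

\textit{Step 1: some sheet $L$ through $x$ satisfies $\abs{P}_{J,L}\leq Cd(J)$.}
By~\eqref{eq:dlipschitz}, $d(J)\to0$.
Take a correction $p$ on $J$ with $\norm{p}_J\leq2d(J)$.
Its norm tends to zero on each dyadic interval between $J$ and $I$, so it is a correction on all of them, including $I$.
For $\zeta$ near $i$ the rescaled surface $X+p$ lies in the chart around $x$.
By Lemma~\ref{thm:identity}, $P+p$ has its coefficients in one sheet $L$ through $x$.
Then $\abs{P}_{J,L}\leq\abs{p}_{J,0}\leq Cd(J)$.

\textit{Step 2: comparison of $J$ with $I$.}
Let $\theta=\theta_I+t\abs{I}\in J$.
After a common rescaling, $X(z_I)\to x$ and $X(z_J)\to x_{\zeta_J}$.
The latter surface is at bounded distance from $x_{t+i2^{-N}}$.
Together with~\eqref{eq:taylor}, this gives
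\[
	m(x,t+i2^{-N})\,\norm{P(\theta)}_{X(z_I),L}\leq C\norm{P(\theta)}_{X(z_J),L}\leq C^2\abs{P}_{J,L}.
\]
By Lemma~\ref{thm:near}, $0<d(I)\leq C\abs{P}_{I,L}$ for every sheet $L$ through $x$.
Define
\[
	w_L(t)=\log^+\frac{\abs{P}_{I,L}}{\norm{P(\theta_I+t\abs{I})}_{X(z_I),L}}.
\]
Combining these estimates with Step 1, we obtain
\begin{equation}\label{eq:pointwise}
	\log d(J)-\log d(I)\geq\log m(x,t+i2^{-N})-\sum_Lw_L(t)-C,
\end{equation}
where the sum is over all sheets through $x$.

\textit{Step 3: $\int_{-1/2}^{1/2}w_L\leq C$.}
Take a linear functional of norm one on $V/L$ that attains its norm on the largest of the three coefficients of $P$ in~\eqref{eq:taylor}.
It shows that $w_L\leq\log^+(1/\abs{q})$, where $y=\abs{I}$ and
\[
	q(t)=a_0+a_1\frac{\sin yt}{y}+a_2\frac{1-\cos yt}{y^2},\qquad\max\abs{a_j}=1.
\]
In the variable $t'=\frac2y\tan\frac{yt}2$,
\[
	q=\frac{a_0+a_1t'+(a_2/2+a_0y^2/4)\,t'^2}{1+y^2t'^2/4}.
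\]
The numerator has degree at most two and a coefficient of size at least $1/4$.
Factorising it bounds the integral by an absolute constant.

Integrating~\eqref{eq:pointwise} over $t$ now gives
\[
	\EE_N(\log d)(I)-\log d(I)\geq\int_{-1/2}^{1/2}\log m(x,t+i2^{-N})\,dt-C(\nu+1).
\]
By Lemma~\ref{thm:expansion} the right side exceeds $B$ once $N$ is large in terms of $K$ and $B$.
For such $N$ we have a contradiction.
\end{proof}

\subsection{The motion of $F$}
Put $G(z)=F(e^{2iz})$ and $h=-\log(1-\abs{G}^2)\geq0$.
A computation and the Schwarz--Pick lemma give
\begin{equation}\label{eq:h}
	\Delta h=\frac{4\abs{G'}^2}{(1-\abs{G}^2)^2},\qquad\abs{\nabla h(\theta+iy)}\leq\frac1y.
\end{equation}
For a dyadic interval $I$ with endpoints $\theta_-<\theta_+$ and length $y$, define
\[
	M(I)=\frac1y\int_I(h-y\,\partial_yh)(\theta+iy)\,d\theta
	-\frac1y\int_0^yt\bigl(\partial_\theta h(\theta_++it)-\partial_\theta h(\theta_-+it)\bigr)\,dt.
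\]
By~\eqref{eq:h},
\begin{equation}\label{eq:Mh}
	\abs{M(I)-h(\theta+iy)}\leq4\qquad\text{for }\theta\in I.
\end{equation}
The vector field $(y\,\partial_\theta h,\ y\,\partial_yh-h)$ has divergence $y\Delta h$.
The divergence theorem on $I\times[y/2,y]$ gives
\begin{equation}\label{eq:green}
	\EE_1M(I)-M(I)=\frac1y\int_{y/2}^y\int_It\,\Delta h(\theta+it)\,d\theta\,dt\geq0.
\end{equation}

\begin{lemma}\label{thm:gain}
For each compact $K\subset\cQ$ and $\eta>0$ there is $\kappa>0$ such that $\EE_1M(I)\geq M(I)+\kappa$ for small $I$ with $X_I\in K$ and $d(I)\geq\eta$.
\end{lemma}

\begin{proof}
Otherwise there are $I_n\rightsquigarrow x$ with $d(I_n)\geq\eta$ for which~\eqref{eq:green} tends to zero.
By Lemma~\ref{thm:modulus}, the function $G_n(\zeta)=\tau(X_{I_n}(\zeta))$ is $G(\theta_{I_n}+\abs{I_n}\zeta)$ followed by an automorphism of $\DD$.
So it is holomorphic, and~\eqref{eq:green} equals the integral of
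\[
	\frac{4\Im\zeta\,\abs{G_n'(\zeta)}^2}{(1-\abs{G_n(\zeta)}^2)^2}
\]
over $[-\frac12,\frac12]\times[\frac12,1]$.
The $G_n$ converge locally uniformly to $\tau(x_\zeta)$.
This limit is therefore holomorphic with zero derivative on a rectangle, hence constant.
So $x\in\cZ$, and Lemma~\ref{thm:near} gives $d(I_n)\to0$, a contradiction.
\end{proof}

\section{Results for $X(z)$}\label{sec:escape}
We let $\theta$ range over $[0,4)$, which covers all directions.
Let $I_n=I_n(\theta)$ be the dyadic interval of length $2^{-n}$ that contains $\theta$, and put
\[
	h_n=h(\theta+i2^{-n})=-\log(1-\abs{F_n}^2).
\]

\begin{thm}\label{thm:escape}
There is $c_0=c_0(k)\in(0,1]$, and for each $\epsilon\in(0,\frac12]$ there is $c_1=c_1(k,\epsilon)>0$, with the following property.
For every array there are a constant $C$ and sets $\cE_\ell\subset[0,4)$, each a union of dyadic intervals of length $2^{-\ell}$, such that $\abs{\cE_\ell}\leq Ce^{-c_1\ell}$ and such that every $\theta\notin\bigcup_{\ell\geq\ell_0}\cE_\ell$ satisfies
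\begin{equation}\label{eq:escape}
	s(I_n)\leq\epsilon n,\qquad h_n\geq c_0n-C,\qquad h_{n+j}\geq h_n+c_0j-4\epsilon n-8
\end{equation}
for all $n\geq\ell_0$ and $j\geq0$.
\end{thm}

\begin{proof}
\textit{Step 1: a function that decreases on average.}
Choose $N_1$ so that $s_0=\frac{N_1}2\log2\geq C_1+1$.
Let $K\subset\cQ$ be the compact set of surfaces of area one with $s\leq s_0$.
Put
\[
	a=1+N_1\log C_0,\qquad U=a\,s+\log(1/d)\geq s.
\]
Take $N_2\geq N_1$ and $\eta$ from Lemma~\ref{thm:repulsion} with $B=aC_1+1$, and then $\kappa$ from Lemma~\ref{thm:gain}.
To each small $I$ we assign a number of steps $N(I)$.
\begin{enumerate}
\item If $X_I\notin K$, put $N(I)=N_1$.
Lemma~\ref{thm:cusp} and~\eqref{eq:dlipschitz} give
\[
	\EE_{N_1}U(I)-U(I)\leq-a+N_1\log C_0=-1.
\]
\item If $X_I\in K$ and $d(I)<\eta$, put $N(I)=N_2$.
Lemmas~\ref{thm:cusp} and~\ref{thm:repulsion} give
\[
	\EE_{N_2}U(I)-U(I)\leq aC_1-B=-1.
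\]
\item If $X_I\in K$ and $d(I)\geq\eta$, put $N(I)=1$.
Here $U(I)\leq as_0+\log(1/\eta)$ and $\EE_1M(I)-M(I)\geq\kappa$.
\end{enumerate}
On passing from $I$ to one of its halves, $U$ and $M$ change by a bounded amount.
So we can choose $b\geq1$ such that $\Psi=U-bM$ satisfies
\[
	\EE_{N(I)}\Psi(I)\leq\Psi(I)-1
\]
in case (3).
By~\eqref{eq:green} the same inequality holds in cases (1) and (2).
All constants so far depend only on $k$.
Fix $n_*\geq1$, depending on the array, such that intervals of length at most $2^{-n_*}$ are small enough for all these statements.

\textit{Step 2: exponential moments.}
The changes of $U$ and $\Psi$ over at most $N_2$ steps are bounded.
Hence there is $\beta=\beta(k)>0$ such that
\[
	\EE_{N(I)}e^{\beta\Psi}(I)\leq e^{-\beta/2}e^{\beta\Psi(I)},
	\qquad
	\EE_{N(I)}e^{\beta U}(I)\leq e^{\beta U(I)}+C.
\]
Put $c=1/(4N_2)$.
We claim that, for $\abs{I}\leq2^{-n_*}$ and all $j\geq0$,
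\begin{equation}\label{eq:moments}
	\EE_je^{\beta\Psi}(I)\leq C'e^{-2\beta cj}e^{\beta\Psi(I)},
	\qquad
	\EE_je^{\beta U}(I)\leq C'\bigl(e^{\beta U(I)}+Cj\bigr).
\end{equation}
A suitable $C'$ makes this true for $j<N_2$.
For larger $j$ it follows by induction, on writing $\EE_j=\EE_{N(I)}\EE_{j-N(I)}$ and using $2cN(I)\leq\frac12$.

\textit{Step 3: the exceptional sets.}
For $\ell<2n_*$ let $\cE_\ell=[0,4)$.
For $\ell\geq2n_*$ let $\cE_\ell$ be the set of $\theta$ such that either $U(I_\ell)>\epsilon\ell$ or
\[
	\Psi(I_\ell)-\Psi(I_n)>-c(\ell-n)\quad\text{for some $n$ with }n_*\leq n\leq(1-\epsilon)\ell.
\]
From now on $C$ may depend on the array.
Since $U$ is finite on the finitely many intervals of length $2^{-n_*}$, Markov's inequality and~\eqref{eq:moments} give
\[
	\abs{\cE_\ell}\leq C\ell e^{-\beta\epsilon\ell}+C\ell e^{-\beta c\epsilon\ell}\qquad(\ell\geq2n_*).
\]
So we may take $c_1=\beta c\epsilon/2$.

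Let $\theta$ avoid $\cE_\ell$ for all $\ell\geq\ell_0$, so that $\ell_0\geq2n_*$.
Let $n\geq\ell_0$ and put $c_0=c/b$.
Then $s(I_n)\leq U(I_n)\leq\epsilon n$.
Comparing $I_n$ with $I_{n_*}$ gives $bM(I_n)\geq-\Psi(I_n)\geq cn-C$, and the second inequality of~\eqref{eq:escape} follows from~\eqref{eq:Mh}.
If $j\geq2\epsilon n$, then $n\leq(1-\epsilon)(n+j)$, and so
\[
	b\bigl(M(I_{n+j})-M(I_n)\bigr)\geq cj-U(I_n)\geq cj-\epsilon n.
\]
By~\eqref{eq:Mh} this gives the third inequality.
If $j<2\epsilon n$, it follows from $h_{n+j}\geq h_n-j\log2$, which is a consequence of~\eqref{eq:h}.
\end{proof}

\section{Back to Eaton lenses}\label{sec:back}

\begin{proof}[Proof of Theorems~\ref{thm:trapping} and~\ref{thm:inner}]
Apply Theorem~\ref{thm:escape} with $\epsilon=c_0/20$.
We may assume $c_1<\log2$.
Put $\gamma_k=c_1/\log2$ and $\delta_k=1-\gamma_k$.
The set $\cE_\ell$ consists of at most $C2^{\delta_k\ell}$ intervals of length $2^{-\ell}$.
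So the directions that lie in infinitely many $\cE_\ell$ have Hausdorff dimension at most $\delta_k$.

Let $\theta\notin\bigcup_{\ell\geq\ell_0}\cE_\ell$ and $n\geq\ell_0$.
We check the hypotheses of Proposition~\ref{thm:criterion}, with constants that do not depend on $\theta$ or $\ell_0$.
By the Schwarz--Pick lemma, $\abs{G(\theta+iy)-F_n}\leq Ce^{-h_n}$ for $y_{n+1}\leq y\leq y_n$.
By~\eqref{eq:escape}, $F$ therefore has a radial limit $e^{2i\psi}$ of modulus one at $e^{2i\theta}$, and
\[
	\abs{e^{2i\psi}-F_n}\leq C\sum_{j\geq0}e^{-h_{n+j}}\leq Ce^{-h_n+4\epsilon n}.
\]
Hence $\Gamma_n\leq Ce^{4\epsilon n}$.
As $8\epsilon<\log2$, we get $\Gamma_n^2y_n\to0$.

Next we bound $D_n$.
A shortest non-contractible closed curve on the torus $X_{I_n}$ is either a chain of saddle connections or a regular closed geodesic, which can be slid onto such a chain.
Its length is thus at least $e^{-s(I_n)}$.
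So every nontrivial class has extremal length at least $e^{-2s(I_n)}$ for the conformal structure $\tau(X_{I_n})=G(z_{I_n})$.
This structure is at bounded hyperbolic distance from $F_n$.
For $F_n$, the extremal length of a primitive class $\lambda\in\Lambda$ is $e^{h_n}\abs{T_n\lambda}^2$.
Hence the unimodular lattice $e^{h_n/2}T_n\Lambda$ has no nonzero vector shorter than $C^{-1}e^{-s(I_n)}$, and its torus has diameter at most $Ce^{s(I_n)}$.
We conclude that
\[
	D_n\leq Ce^{-h_n/2+\epsilon n},\qquad\Gamma_nD_n\leq Ce^{-(c_0/2-5\epsilon)n}=Ce^{-c_0n/4}.
\]

For $n<\ell_0$ we use the trivial bounds $D_n\leq C$ and $\Gamma_n\leq Ce^{h_n}\leq C2^n$.
Proposition~\ref{thm:criterion} now shows that $\theta$ is trapped with band direction $\psi$ and width $C2^{\ell_0}$.
Finally, $\bigcup_{\ell\geq\ell_0}\cE_\ell$ has measure at most $C2^{-\gamma_k\ell_0}$, which gives the estimate on widths.
\end{proof}

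It remains to check that the band direction is well defined, and to compute its law.

\begin{lemma}\label{thm:unbounded}
For all but countably many $\theta$, every ray in direction $\theta$ that avoids centres and tangencies is unbounded.
Such a $\theta$ has at most one band direction.
\end{lemma}

\begin{proof}
The holonomy of a saddle connection $\gamma$ of $S(-ie^{i\theta})$ has components $P(\theta)(\gamma)$ and $P'(\theta)(\gamma)$ in the basis $(-ie^{i\theta},e^{i\theta})$.
If $\gamma$ has direction $\theta$, then $\theta$ is a simple zero of the trigonometric polynomial $P(\cdot)(\gamma)$.
There are countably many relative homology classes, so this happens for only countably many $\theta$.
For any other $\theta$, the finite cover of $S(-ie^{i\theta})$ corresponding to $q\Lambda$ has no saddle connection in direction $\theta$, whatever the integer $q\geq1$.
Every regular leaf is then dense in that cover.
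For large $q$ this is impossible for a bounded ray.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Let $\Phi$ be an inner function with $\abs{\Phi(0)}<1$.
The mean of $\Phi^n$ over the unit circle is $\Phi(0)^n$ for all $n\geq0$.
So the boundary values of $\Phi$ are distributed according to harmonic measure seen from $\Phi(0)$; this is L\"owner's lemma.

By Theorem~\ref{thm:inner} and Lemma~\ref{thm:unbounded}, $F$ is inner with boundary values $e^{2i\psi(\theta)}$.
Since $F(0)=0$, the direction $\psi$ is uniformly distributed.
The function $F(u)/u$ is also inner.
Its boundary values are $e^{2i(\psi(\theta)-\theta)}$, and by~\eqref{eq:series} its value at the origin is $1-2\rho$.
In particular $\cos2(\psi-\theta)$ has mean $1-2\rho$, so $\sin^2(\psi-\theta)$ has mean $\rho$.

The conformal map $w\mapsto i(1-w)/(1+w)$ from $\DD$ to $\HH$ sends $e^{2i\alpha}$ to $\tan\alpha$ and $1-2\rho$ to $i\rho/(1-\rho)$.
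Harmonic measure on $\RR$ seen from this last point is the centred Cauchy distribution of scale $\rho/(1-\rho)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Six}
H.~Al-Saqban, P.~Apisa, A.~Erchenko, O.~Khalil, S.~Mirzadeh and C.~Uyanik, \emph{Exceptional directions for the Teichm\"uller geodesic flow and Hausdorff dimension}, J. Eur. Math. Soc. 23 (2021), 1423--1476.

\bibitem{Artigiani}
M.~Artigiani, \emph{Exceptional ergodic directions in Eaton lenses}, Israel J. Math. 220 (2017), 29--56; arXiv:1503.02191.

\bibitem{AIM}
K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{AG}
A.~Avila and S.~Gou\"ezel, \emph{Small eigenvalues of the Laplacian for algebraic measures in moduli space, and mixing properties of the Teichm\"uller flow}, Ann. of Math. 178 (2013), 385--442.

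\bibitem{AGY}
A.~Avila, S.~Gou\"ezel and J.-C.~Yoccoz, \emph{Exponential mixing for the Teichm\"uller flow}, Publ. Math. IH\'ES 104 (2006), 143--211.

\bibitem{BG}
X.~Buff and N.~Goncharuk, \emph{Complex rotation numbers}, J. Mod. Dyn. 9 (2015), 169--190.

\bibitem{CE}
J.~Chaika and A.~Eskin, \emph{Every flat surface is Birkhoff and Oseledets generic in almost every direction}, J. Mod. Dyn. 9 (2015), 1--23.

\bibitem{Eaton}
J.~E.~Eaton, \emph{On spherically symmetric lenses}, Trans. IRE Antennas Propag. 4 (1952), 66--71.

\bibitem{EMMozes}
A.~Eskin, G.~Margulis and S.~Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147 (1998), 93--141.

\bibitem{EM}
A.~Eskin and M.~Mirzakhani, \emph{Invariant and stationary measures for the $\mathrm{SL}(2,\RR)$ action on moduli space}, Publ. Math. IH\'ES 127 (2018), 95--324.

\bibitem{EMM}
A.~Eskin, M.~Mirzakhani and A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\mathrm{SL}(2,\RR)$ action on moduli space}, Ann. of Math. 182 (2015), 673--721.

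\bibitem{Forni}
G.~Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. 155 (2002), 1--103.

\bibitem{Fraczek}
K.~Fr\k{a}czek, \emph{Recurrence for smooth curves in the moduli space and application to the billiard flow on nibbled ellipses}, arXiv:1904.12715.

\bibitem{FS14}
K.~Fr\k{a}czek and M.~Schmoll, \emph{Directional localization of light rays in a periodic array of retro-reflector lenses}, Nonlinearity 27 (2014), 1689--1707; arXiv:1405.2423.

\bibitem{FS18}
K.~Fr\k{a}czek and M.~Schmoll, \emph{On ergodicity of foliations on $\ZZ^d$-covers of half-translation surfaces and some applications to periodic systems of Eaton lenses}, Comm. Math. Phys. 362 (2018), 609--657; arXiv:1708.05550.

\bibitem{FSU}
K.~Fr\k{a}czek, R.~Shi and C.~Ulcigrai, \emph{Genericity on curves and applications: pseudo-integrable billiards, Eaton lenses and gap distributions}, J. Mod. Dyn. 12 (2018), 55--122; arXiv:1508.03946.

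\bibitem{GP}
K.~Golden and G.~Papanicolaou, \emph{Bounds for effective parameters of heterogeneous media by analytic continuation}, Comm. Math. Phys. 90 (1983), 473--491.

\bibitem{IN}
O.~Ivrii and A.~Nicolau, \emph{Analytic mappings of the unit disk with bounded compression}, arXiv:2507.15200.

\bibitem{KMS}
S.~Kerckhoff, H.~Masur and J.~Smillie, \emph{Ergodicity of billiard flows and quadratic differentials}, Ann. of Math. 124 (1986), 293--311.

\bibitem{Makarov}
N.~G.~Makarov, \emph{Probability methods in the theory of conformal mappings}, Leningrad Math. J. 1 (1990), 1--56.

\bibitem{MW02}
Y.~Minsky and B.~Weiss, \emph{Nondivergence of horocyclic flows on moduli space}, J. Reine Angew. Math. 552 (2002), 131--177.

\bibitem{MW14}
Y.~Minsky and B.~Weiss, \emph{Cohomology classes represented by measured foliations, and Mahler's question for interval exchanges}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 245--284.

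\bibitem{Strebel}
K.~Strebel, \emph{Quadratic differentials}, Springer, 1984.

\bibitem{Tumarkin}
Y.~Tumarkin, \emph{Invariant sets for the wind-tree model}, preprint.

\end{thebibliography}
\end{document}
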